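\documentclass[a4paper, 11pt]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm,url}
\usepackage[shortlabels]{enumitem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{Two-type annihilation on expanders: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haslegrave and Keevash proved that balanced two-type annihilation on a sufficiently good regular expander with $n$ vertices dies out after $\Theta(n\log n)$ steps, whatever the speeds of the two types and their starting positions. We give a short proof that treats all speeds and all stages of the process at once. The upper bound comes from deleting a single particle, and the lower bound from comparing two copies of the process that have run independently for a short time. The proof also needs less expansion than the original one.
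\end{abstract}

\section{Introduction}

Two-type annihilation is a basic model of a chemical reaction limited by diffusion: particles of two types perform random walks, and two particles of opposite types destroy each other on contact. On integer lattices, with both types moving at the same speed, the decay of the density was determined by Bramson and Lebowitz \cite{BL91}. Unequal speeds are much less well understood. On a finite graph the natural question is how many steps the particles take before they have all disappeared, and for expanders this was answered by Haslegrave and Keevash \cite{HK}. Our purpose is to give a simpler proof of their theorem.

\subsection{Balanced two-type annihilation}

The following model was studied by Cristali, Jiang, Junge, Kassem, Sivakoff and York \cite{CJJ}. Place $\lfloor n/2\rfloor$ red and $\lfloor n/2\rfloor$ blue particles on distinct vertices of a graph $G$ of order $n$, in any way. Let $p\in[0,1/2]$, which may depend on $n$, and put $q=1-p$. One step of the process consists of choosing a colour, red with probability $p$ and blue with probability $q$, and moving a uniformly random particle of that colour to a uniformly random neighbouring vertex. If the other colour is present there, the arriving particle and one particle of the other colour are removed. The \emph{extinction time} $T$ is the number of steps until no particles are left.

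\begin{thm}[Haslegrave and Keevash \cite{HK}]\label{thm:main}
There are absolute constants $c,C>0$ such that, for every regular graph on $n$ vertices with spectral gap at least $0.425$, every $p$ and every starting configuration, we have $cn\log n\le T\le Cn\log n$ with high probability and in expectation.
\end{thm}

We prove the two bounds separately, each under a weaker hypothesis. Write $\gamma$ for the spectral gap of the simple random walk on $G$.

\begin{thm}\label{thm:upper}
For every connected regular graph on $n$ vertices, $\E T\le 32\gamma^{-1}n\log n$, and with high probability $T\le 35\gamma^{-1}n\log n$.
\end{thm}

\begin{thm}\label{thm:lower}
For every $\delta>0$ there is $c>0$ such that, for every $d$-regular graph on $n$ vertices with $d\gamma\ge 1+\delta$, we have $T\ge cn\log n$ with high probability and in expectation.
\end{thm}

Some remarks on these statements are in order.
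\begin{enumerate}[noitemsep]
\item The spectral gap in \cite{HK} is that of the lazy walk, so the hypothesis of Theorem \ref{thm:main} is $\gamma\ge0.85$. This gives $d\gamma\ge1.7$ (if $d=1$ then $G=K_2$ and $\gamma=2$). Thus Theorems \ref{thm:upper} and \ref{thm:lower} imply Theorem \ref{thm:main}.
\item Large regular expanders have $d\ge3$, so $0.425$ can be replaced by any constant above $1/6$. Any positive constant suffices once the degree is large enough in terms of it.
\end{enumerate}

\subsection{Comparison with previous results}

Complete graphs and stars were analysed in \cite{CJJ}, and the asymptotics for complete graphs were found in \cite{clique}. The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{HK}. It divides the process into rounds, in each of which the population falls by a constant factor. Its upper bound uses Hall's theorem and a separate treatment of three ranges of population size. Its lower bound uses return probabilities, reversal of trajectories and Reimer's inequality, with a different argument when the reds are very slow. We need none of these steps.

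Several of our ingredients have earlier sources. The construction in Section \ref{sec:delete}, and the fact that deleting one particle creates exactly one discrepancy (Lemma \ref{lem:delete}), can be found in Cabezas, Rolla and Sidoravicius \cite[Sections 2 and 3.1]{CRS18}. Lemma \ref{lem:target} is a continuous-time counterpart of the Moving Target Lemma of \cite{HK}; spectral estimates of this kind also appear in \cite{MORSS,Oli12}.

The idea of bounding the population from below by the discrepancies between two copies is due to Bramson and Lebowitz \cite{BL91}. It was extended to unequal speeds in \cite{CRS18}, and recently adapted to the parking model by Bou-Rabee and Panagiotis \cite{BP26}. Those arguments resample a random initial configuration on a transitive graph. Here the configuration is arbitrary and the graph need have no symmetry, so we let the dynamics create the discrepancies and control them by a potential. Using a potential to handle walks with unpredictable speeds is in the spirit of Coppersmith, Tetali and Winkler \cite{CTW}. We prove everything that we need from these sources.

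\subsection{Methods and organisation}

In Section \ref{sec:delete} we pass to continuous time. If $k_t$ particles of each colour are alive at time $t$, then $T$ is essentially $\int_0^\infty k_t\dd t$. We also record the effect of deleting one particle. In particular, a particle that is still alive has had no influence on the others.

Section \ref{sec:upper} uses this observation twice to prove the upper bound. Deleting a blue particle shows that, in order to survive, it must avoid a moving set that is independent of its own walk. This bounds the time integral of the number of \emph{vertices} occupied by reds. Deleting a red particle shows that a surviving red shares its vertex with at most one other on average, which lets us pass from vertices to particles.

In Section \ref{sec:lower} we prove the lower bound by showing that $\E k_t=\Omega(n/t)$. Two copies of the process, run independently for a time $\eps$, differ by about $\eps n$ particles. If $\eps$ is a small multiple of $1/t$, then they can be coupled so that a constant fraction of these differences last for a further time $t$. Each of them requires a living particle in one of the copies.

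\subsection{Notation}

Throughout, $G$ is a connected $d$-regular simple graph on a set $V$ of $n\ge2$ vertices. Let $P$ be the transition matrix of its simple random walk, which is symmetric with zero diagonal, and let $L=I-P$. Thus $\gamma$ is the second smallest eigenvalue of $L$. We use the standard inner product and Euclidean norm on $\mathbb R^V$. We write $\one_x$ for the indicator of a vertex $x$ and $u^\pm=\max\{\pm u,0\}$. For non-negative $u$ we write $|u|=\sum_xu(x)$, so that
\begin{equation}\label{eq:gap}
\ip{u}{Lu}\ge\gamma\bigl(\|u\|^2-|u|^2/n\bigr)\ge0.
\end{equation}
An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$, uniformly over the permitted graphs, speeds and starting configurations.

\section{Deleting a particle}\label{sec:delete}

In this section we construct the process from independent walks, and compare it with the process in which one walk is missing.

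Label the particles. Give each particle $j$ an independent \emph{trajectory} $(X_j(t))_{t\ge0}$, namely a continuous-time simple random walk from its starting vertex, with jump rate $p$ if $j$ is red and $q$ if $j$ is blue. Almost surely no two trajectories jump at the same time. Each particle follows its trajectory while it is alive. When it jumps to a vertex holding living particles of the other colour, it annihilates with the one of least label. This construction makes sense from any configuration in which no vertex holds both colours.

The transition probabilities of each trajectory are symmetric. So when the starting vertices are distinct, for either colour and all $x$ and $s$ we have
\begin{equation}\label{eq:occupation}
\sum_{j\text{ of that colour}}\Pb(X_j(s)=x)\le1.
\end{equation}

Let $\cR_t$ be the set of red particles alive at time $t$, and let $R_t$ be the set of vertices they occupy. Put
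\[k_t=|\cR_t|,\qquad J_t=\int_0^tk_s\dd s,\qquad J=J_\infty.\]
In the balanced process the living particles jump at total rate $pk_t+qk_t=k_t$, and the sequence of their jumps is the discrete process of the introduction. Multiplying each holding time by the current value of $k_t$, we see that given $T$, the variable $J$ is a sum of $T$ independent exponential variables of mean $1$. Since $T\ge\lfloor n/2\rfloor\ge n/3$, it follows that
\begin{equation}\label{eq:JT}
\E J=\E T\qquad\text{and}\qquad \E\bigl[(J/T-1)^2\bigr]=\E[1/T]\le3/n.
\end{equation}
It therefore suffices to estimate $J$.

A superscript $j$ will refer to the \emph{reduced} system, in which particle $j$ is deleted at time $0$ and all other trajectories are unchanged. This system is independent of $X_j$.

\begin{lem}[Deletion Lemma]\label{lem:delete}
The following hold for every particle $j$ and time $t$.
\begin{enumerate}[(a),nosep]
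\item If $j$ is alive at time $t$, then up to time $t$ the full and reduced systems have the same living particles, apart from $j$.
\item We have $\cR^j_t\subseteq\cR_t$ if $j$ is red, and $\cR_t\subseteq\cR^j_t$ if $j$ is blue. In both cases the two sets differ by at most one particle.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that the two sets of living particles always differ by exactly one \emph{extra} particle, which either has the colour of $j$ and lives in the full system, or has the other colour and lives in the reduced system. Initially the extra particle is $j$.

At a jump that does not destroy the extra particle $z$, the least-label rule removes the same pair, if any, from both systems. Now suppose that $z$ annihilates with a particle $i$, and consider the system without $z$. If $i$ survives the jump there, then $i$ becomes the extra particle, so both the colour and the system change. Otherwise $i$ annihilates there with some $z'$ of the same colour as $z$. Then $z'$ becomes the extra particle, and neither the colour nor the system changes.

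This proves the claim, and hence (b). The extra particle is $j$ for as long as $j$ lives, which gives (a).
\end{proof}

\section{Annihilation upper bound}\label{sec:upper}

Here we prove Theorem \ref{thm:upper}. We first bound
\[W=\int_0^\infty|R_s|\dd s,\]
which counts red vertices instead of red particles, and then compare $J$ with $W$. We write $t_0=\gamma^{-1}\log n$.

\subsection{Avoiding moving targets}

The next lemma says that, after time $t_0$, a walk is caught by a moving set at a rate at least proportional to the density of that set.

\begin{lem}\label{lem:target}
Let $X$ be a random walk on $G$ with jump rate $q\ge1/2$ and any starting vertex. Let $(A_s)_{s\ge0}$ be deterministic subsets of $V$, right-continuous in $s$, with finitely many changes in any bounded interval. Then for $t\ge t_0$,
\[\Pb\bigl(X(s)\notin A_s\text{ for all }s\le t\bigr)\le2\exp\Bigl(-\frac{\gamma}{2n}\int_{t_0}^t|A_s|\dd s\Bigr).\]
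\end{lem}

\begin{proof}
Let $u_s(x)$ be the probability that $X(s)=x$ and $X(r)\notin A_r$ for all $r\le s$, and let $f(s)=\|u_s\|^2$. When the target changes, some entries of $u_s$ are set to zero, which cannot increase $f$. Between changes, $u_s$ vanishes on $A_s$ and satisfies $\partial_su_s=-qLu_s$ off $A_s$. So by \eqref{eq:gap},
\[f'(s)=-2q\ip{u_s}{Lu_s}\le-\gamma\bigl(f(s)-|u_s|^2/n\bigr).\]
As $|u_s|\le1$ and $f(0)\le1$, this gives $f(t_0)\le1/n+\ee^{-\gamma t_0}=2/n$. By Cauchy--Schwarz we also have $|u_s|^2\le(n-|A_s|)f(s)$, and so $f'(s)\le-\gamma|A_s|f(s)/n$. Hence
\[|u_t|^2\le nf(t)\le2\exp\Bigl(-\frac{\gamma}{n}\int_{t_0}^t|A_s|\dd s\Bigr),\]
and $|u_t|$ is the probability in question.
\end{proof}

We apply this to a blue particle, taking as its target the reds of the system without it. We allow a general configuration so that we can restart the process later.

\begin{lem}\label{lem:W}
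Start with $k\le n/2$ particles of each colour, in any configuration where no vertex holds both colours. Then
\[\E J\le5kn/\gamma\qquad\text{and}\qquad\E\exp\Bigl(\frac{\gamma W}{4n}\Bigr)\le n^2.\]
\end{lem}

\begin{proof}
We may assume $k\ge1$. For a blue particle $j$, let $\tau_j$ be its lifetime and let
\[W_j=\int_{t_0}^\infty|R_s|\one\{s<\tau_j\}\dd s.\]
Fix $w\ge0$ and condition on all trajectories except $X_j$. This determines the sets $R^j_s$. They are never empty, as the reduced system has a surplus red, so there is a time $\sigma\ge t_0$ with $\int_{t_0}^\sigma|R^j_s|\dd s=w$. For $s<\tau_j$ we have $X_j(s)\notin R_s=R^j_s$ by Lemma \ref{lem:delete}(a). Thus $W_j>w$ implies that $\tau_j>\sigma$, and hence that $X_j(s)\notin R^j_s$ for all $s\le\sigma$. Lemma \ref{lem:target} now gives
\[\Pb(W_j>w)\le2\ee^{-\gamma w/(2n)}.\]
Integrating this bound, we get $\E W_j\le4n/\gamma$ and $\E\,\ee^{\gamma W_j/(4n)}\le3$.

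Some red is alive whenever $j$ is, so $\tau_j\le t_0+W_j$ and $\E\tau_j\le5n/\gamma$. The first assertion follows, as $J$ is the sum of the $k$ blue lifetimes. For the second, no red outlives the last blue, so $W\le nt_0+\max_jW_j$. Therefore
\[\E\,\ee^{\gamma W/(4n)}\le n^{1/4}\sum_j\E\,\ee^{\gamma W_j/(4n)}\le3kn^{1/4}\le n^2.\qedhere\]
\end{proof}

\subsection{From vertices to particles}

We return to the process started on distinct vertices. It remains to show that the reds do not crowd onto too few vertices, which we do by counting pairs of reds in the same place. The argument below with $F=1$ gives $\E J\le2\E W$; the weight $F$ is only there to obtain a bound with high probability.

\begin{lem}\label{lem:crowd}
Let $t>0$ and $\theta=1/(3t)$. Then $\E\,\ee^{\theta J_t}\le\E\,\ee^{4\theta W}$.
\end{lem}

\begin{proof}
Let $F=\ee^{\theta J_t}$, and for a red particle $j$ let $F^j=\exp(\theta\int_0^t|\cR^j_s|\dd s)$. By Lemma \ref{lem:delete}(b),
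\[F^j\le F\le\ee^{1/3}F^j\le\tfrac32F^j.\]
Fix $s\le t$ and write $\pi_j(x)=\Pb(X_j(s)=x)$. For distinct red particles $i$ and $j$ we have
\begin{align*}
\E\bigl[F\,\one\{i,j\in\cR_s,\ X_j(s)=X_i(s)\}\bigr]
&\le\tfrac32\,\E\bigl[F^j\,\one\{i\in\cR^j_s,\ X_j(s)=X_i(s)\}\bigr]\\
&=\tfrac32\,\E\bigl[F^j\,\one\{i\in\cR^j_s\}\,\pi_j(X_i(s))\bigr]\\
&\le\tfrac32\,\E\bigl[F\,\one\{i\in\cR_s\}\,\pi_j(X_i(s))\bigr].
\end{align*}
The first line deletes $j$, using Lemma \ref{lem:delete}(a). The second averages over $X_j$, which is independent of everything else in that expression. The third restores $j$, using Lemma \ref{lem:delete}(b).

Let $S_s$ be the number of unordered pairs of living reds that share a vertex at time $s$. Summing over ordered pairs $(i,j)$ and using \eqref{eq:occupation}, we get $\E[FS_s]\le\frac34\E[Fk_s]$. Since $r\le1+\binom r2$ for every integer $r\ge1$, we also have $k_s\le|R_s|+S_s$. Together these give $\E[Fk_s]\le4\E[F|R_s|]$, and integrating over $s\le t$ gives $\E[F(4W-J_t)]\ge0$. Finally, by convexity,
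\[\ee^{4\theta W}\ge F+\theta F(4W-J_t),\]
and the lemma follows on taking expectations.
\end{proof}

We can now put the two estimates together.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Write $K=\gamma^{-1}n\log n$. Let $t\ge6n/\gamma$ and $\theta=1/(3t)$, so that $16\theta n/\gamma\le1$. By Lemma \ref{lem:crowd}, Jensen's inequality and Lemma \ref{lem:W},
\begin{equation}\label{eq:mgf}
\E\,\ee^{\theta J_t}\le\E\,\ee^{4\theta W}\le(n^2)^{16\theta n/\gamma}=\ee^{32\theta K}.
\end{equation}
Hence $\E J_t\le32K$, and letting $t\to\infty$ gives $\E T=\E J\le32K$.

For the second assertion, let $n$ be large and take $t=\gamma^{-1}n\sqrt{\log n}$. By \eqref{eq:mgf},
\[\Pb(J_t>33K)\le\ee^{-\theta K}=\ee^{-\sqrt{\log n}/3}=o(1).\]
As $k_s$ is non-increasing, $\E k_t\le\E J/t\le32\sqrt{\log n}$. Restarting at time $t$ and applying Lemma \ref{lem:W}, we get $\E(J-J_t)\le(5n/\gamma)\,\E k_t=o(K)$. By Markov's inequality, $J\le34K$ with high probability, and so $T\le35K$ with high probability by \eqref{eq:JT}.
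\end{proof}

\section{Annihilation lower bound}\label{sec:lower}

We now turn to Theorem \ref{thm:lower}. We encode a configuration by the vector $\eta\in\mathbb Z^V$ that has $\eta^+(x)$ blue and $\eta^-(x)$ red particles at $x$. A jump from $x$ to $y$ adds $\one_y-\one_x$ to $\eta$ if the particle is blue, and subtracts it if the particle is red. This rule accounts for annihilations automatically.

\subsection{Discrepancies between two copies}

We will measure how close two vertices are by a discounted Green function. For $0<\theta\le1$, let
\[H=\sum_{m\ge0}(1+\theta)^{-m}P^m=(1+\theta)(\theta I+L)^{-1}.\]
This matrix is symmetric and has non-negative entries. Its diagonal entries are at least $1$, and its row sums are $1+1/\theta\le2/\theta$. It also satisfies
\begin{equation}\label{eq:resolvent}
(P-I)H=\theta H-(1+\theta)I.
\end{equation}
The only use of the spectral gap in this section is the following bound on the average of $H$ over the edges at a vertex:
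\begin{equation}\label{eq:edge}
\sum_yP(x,y)H(y,x)\le\beta:=\frac1{d\gamma}+\frac1{\theta n}.
\end{equation}
To see this, note that $PH=P+P(\theta I+L)^{-1}P$ and $P(x,x)=0$. So the left side equals $\ip{v}{(\theta I+L)^{-1}v}$, where $v=P\one_x$. The projection of $v$ onto the constants has squared norm $1/n$, and contributes $1/(\theta n)$. The orthogonal part contributes at most $\|v\|^2/\gamma=1/(d\gamma)$.

The next lemma shows that two configurations cannot both die out quickly if their difference consists of many well-separated positive and negative units.

\begin{lem}\label{lem:two}
Let $\eta_0,\eta'_0$ be configurations, each with equally many red and blue particles. Suppose that $\eta_0-\eta'_0=a-b$, where $a,b\in\mathbb Z_{\ge0}^V$. Let $k_t,k'_t$ be the numbers of reds at time $t$ in the processes started from $\eta_0,\eta'_0$. Then
\[\E k_t+\E k'_t\ge|a|-\ee^{2\theta t}\ip{a}{Hb}.\]
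\end{lem}

\begin{proof}
For $\lambda\ge1$ define $\Phi_\lambda(a,b)=|a|-\lambda\ip{a}{Hb}$. If $a(x)$ and $b(x)$ are both positive, then subtracting $\one_x$ from both vectors reduces $|a|$ by $1$ and reduces $\ip{a}{Hb}$ by at least $H(x,x)\ge1$. So cancellation never decreases $\Phi_\lambda$, that is,
\begin{equation}\label{eq:cancel}
\Phi_\lambda\bigl((a-b)^+,(a-b)^-\bigr)\ge\Phi_\lambda(a,b).
\end{equation}

We use the standard basic coupling of the two processes. At each moment and each vertex, pair as many particles of one copy as possible with particles of the same colour in the other copy. Paired particles jump together, and unpaired particles jump alone, all at their usual rates. This defines a finite-state Markov chain $(\eta_s,\eta'_s)$ with the correct marginals.

Let $\zeta_s=\eta_s-\eta'_s$, and regard it as $\zeta_s^+(x)$ positive and $\zeta_s^-(x)$ negative \emph{charges} at each $x$. The positive charges correspond to the unpaired blues of the first copy and the unpaired reds of the second, and the negative charges to the other unpaired particles. A paired jump leaves $\zeta_s$ unchanged, and an unpaired jump moves one charge. Thus each charge takes random walk steps at rate $p$ or $q$, and opposite charges cancel when they meet. We only use that both rates are at most $1$.

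Let $\Psi_s=\ip{\zeta_s^+}{H\zeta_s^-}$. If there is a positive charge at $x$ then $\zeta_s^-(x)=0$. So by \eqref{eq:resolvent}, when this charge takes a step, the mean change in $\Psi_s$ before any cancellation is
\[\bigl((P-I)H\zeta_s^-\bigr)(x)=\theta\,(H\zeta_s^-)(x)\ge0.\]
These quantities sum to $\theta\Psi_s$ over the positive charges, and by symmetry the same holds for the negative charges. By \eqref{eq:cancel}, for fixed $\lambda\ge1$ the drift of $\Phi_\lambda(\zeta_s^+,\zeta_s^-)$ is therefore at least $-2\theta\lambda\Psi_s$.

Now take $\lambda(s)=\ee^{2\theta(t-s)}$ for $0\le s\le t$. The variation of $\lambda$ adds $2\theta\lambda(s)\Psi_s$ to the drift, so $\E\,\Phi_{\lambda(s)}(\zeta_s^+,\zeta_s^-)$ is non-decreasing. Using \eqref{eq:cancel} again at time $0$, we obtain
\[\E|\zeta_t^+|\ge\E\,\Phi_1(\zeta_t^+,\zeta_t^-)\ge\Phi_{\lambda(0)}(\zeta_0^+,\zeta_0^-)\ge\Phi_{\lambda(0)}(a,b).\]
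This proves the lemma, since $|\zeta_t^+|\le|\eta_t^+|+|(\eta'_t)^-|=k_t+k'_t$.
\end{proof}

\subsection{Creating discrepancies}

To produce two suitable configurations, we run the process twice for a short time.

\begin{lem}\label{lem:density}
For every $\delta>0$ there is $c_1>0$ such that, if $d\gamma\ge1+\delta$ and $n$ is sufficiently large in terms of $\delta$, then $\E k_t\ge c_1n/t$ for all $1\le t\le\sqrt n$.
\end{lem}

\begin{proof}
Let $\alpha=\alpha(\delta)\in(0,1)$ be a small constant, and put $\theta=\alpha/t$ and $\eps=\alpha\theta$. Run two independent copies $\eta,\eta'$ from the given starting configuration for time $\eps$.

Each jump $e$ of a trajectory in this period has a \emph{positive end} $e^+$ and a \emph{negative end} $e^-$. The positive end is the destination for blues of the first copy and reds of the second, and the origin otherwise; the negative end is the other endpoint. Call $e$ \emph{live} if it is made by a living particle, in which case it adds $\one_{e^+}-\one_{e^-}$ to $\eta-\eta'$. Let $M$ be the number of live jumps, and let $a=\sum\one_{e^+}$ and $b=\sum\one_{e^-}$, with both sums over live jumps. Then $\eta_\eps-\eta'_\eps=a-b$ and $|a|=M$. Applying Lemma \ref{lem:two} conditionally on the history up to time $\eps$, we get
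\begin{equation}\label{eq:twice}
2\,\E k_t\ge2\,\E k_{t+\eps}\ge\E M-\ee^{2\alpha}\,\E\ip{a}{Hb}.
\end{equation}

Jumps in one copy occur at rate at most $k_0$, and each destroys at most one red. So $\E k_s\ge(1-s)k_0$, and
\[\E M=2\int_0^\eps\E k_s\dd s\ge\eps k_0\ge\eps n/3.\]
Next, $\ip{a}{Hb}$ is the sum of $H(e^+,f^-)$ over ordered pairs $(e,f)$ of live jumps. We split these pairs into three kinds. For the last two we include all jumps of the trajectories, live or not, which only increases the sum.
\begin{enumerate}[(i)]
\item \emph{The same jump.} Given the past and the origin of a live jump, its destination is a uniformly random neighbour. By \eqref{eq:edge} and the symmetry of $H$, the expected contribution is at most $\beta\,\E M$.
\item \emph{Distinct jumps of one trajectory.} There are at most $2n$ trajectories. Each makes a Poisson number of jumps with mean at most $\eps$, and so has at most $\eps^2$ such pairs in expectation. All entries of $H$ are at most $2/\theta$, so the expected contribution is at most $4\eps^2n/\theta$.
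\item \emph{Jumps of different trajectories.} By \eqref{eq:occupation} and the symmetry of $P$, the red trajectories of one copy leave any given vertex at mean rate at most $p$, and enter it at mean rate at most $p$. The same holds for blue with $q$. So each vertex is the positive end of at most $2\eps$ jumps in expectation, and likewise for negative ends. Different trajectories are independent, so the expected contribution is at most $(2\eps)^2\sum_{x,y}H(x,y)\le8\eps^2n/\theta$.
\end{enumerate}
As $\eps/\theta=\alpha$, we have shown that $\E\ip{a}{Hb}\le\beta\,\E M+12\alpha\eps n$.

Finally, $\beta\le(1+\delta)^{-1}+(\alpha\sqrt n)^{-1}$. Choosing first $\alpha$ small and then $n$ large, we can ensure that
\[\tfrac13\bigl(1-\ee^{2\alpha}\beta\bigr)-12\alpha\ee^{2\alpha}\ge2\alpha.\]
Then \eqref{eq:twice} gives $\E k_t\ge\alpha\eps n=\alpha^3n/t$.
\end{proof}

All that remains is concentration. We use the Efron--Stein inequality \cite[Theorem 3.1]{BLM} in the following form: if $Z$ is a function of $m$ independent variables, and changing any one of them changes $Z$ by at most $t$, then $\Var Z\le mt^2/2$.

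\begin{proof}[Proof of Theorem \ref{thm:lower}]
As $T\ge1$, by reducing $c$ we may suppose that $n$ is large. Let $t=\sqrt n$. By Lemma \ref{lem:density},
\[\E T=\E J\ge\E J_t\ge\int_1^{\sqrt n}\frac{c_1n}{s}\dd s=\tfrac12c_1n\log n.\]
Changing the trajectory of particle $j$ does not affect the system without $j$. So by Lemma \ref{lem:delete}(b) it changes each $k_s$ by at most $1$, and hence changes $J_t$ by at most $t$. Thus $\Var J_t\le n^2/2$, and Chebyshev's inequality shows that $J\ge J_t\ge\frac14c_1n\log n$ with probability $1-O(1/\log^2n)$. By \eqref{eq:JT}, we conclude that $T\ge\frac15c_1n\log n$ with high probability.
\end{proof}

\end{document}
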